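\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}[theorem]{Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OM}{\Omega}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\py}{\mathsf{y}}
\newcommand{\pp}{\mathsf{p}}

\begin{document}

\title{Proper holomorphic mappings between convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
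\keywords{Proper holomorphic maps, convex domains, symmetric product, Latt\`es maps}
\subjclass[2020]{Primary 32H35; Secondary 32F17, 32H50}

\begin{abstract}
We show that if a convex domain containing no complex line is related to a product
of complex manifolds by a finite holomorphic correspondence, then the domain is a
product in linear coordinates and the correspondence splits. No boundary regularity
is assumed. In particular, every proper holomorphic map between equidimensional
bounded convex domains is a product of maps between their irreducible factors.
Thus the Remmert--Stein theorem holds for all convex domains. We also show that
Alexander's theorem does not: there is a bounded, strictly convex domain in $\C^2$
with a non-injective proper holomorphic self-map.
\end{abstract}

\maketitle

\section{Introduction}

The two simplest convex domains in $\C^n$, $n\geq 2$, have few proper holomorphic
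self-maps. Those of the polydisk act on each coordinate separately, up to a
permutation, by the theorem of Remmert and Stein \cite{RS}. Those of the ball are
automorphisms, by the theorem of Alexander \cite{Al}. One may ask how much of this
is due to convexity alone. A first indication is the following result, in which
$\D$ denotes the unit disk.

\begin{result}[Suffridge \cite{Su}]\label{r:suff}
If $F$ maps $\D^n$ biholomorphically onto a convex domain in $\C^n$ then, after a
linear change of coordinates in the target, $F(z)=(f_1(z_1),\dots,f_n(z_n))$.
\end{result}

We call a convex domain \emph{hyperbolic} if it contains no complex affine line;
every bounded convex domain is hyperbolic. We call it \emph{irreducible} if it is
not a product of lower-dimensional domains in any system of linear coordinates.
A holomorphic map is \emph{finite} if it is proper and has finite fibres. This
paper answers two questions.
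\begin{itemize}
\item[(A)] Can an irreducible hyperbolic convex domain be mapped finitely onto a
product, or be the finite image of one? Do proper holomorphic maps between
equidimensional convex domains respect their product decompositions?
\item[(B)] Must a bounded convex domain with a non-injective proper holomorphic
self-map have a one-dimensional factor?
\end{itemize}

To our knowledge, the earlier work on (A) requires either a symmetric source or a
condition on the boundary. Liu and Ren \cite{LR} extended Result~\ref{r:suff} to
biholomorphisms of products of convex circular domains with regular Minkowski
functionals. Mok and Tsai \cite{MT} determined the convex realizations of
irreducible bounded symmetric domains of rank at least two, and Mok, Ng and Tu
\cite{MNT} studied proper maps from these domains onto convex ones. Costara
\cite{Co} proved that one particular finite image of $\D^2$, the symmetrized
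bidisk, is not biholomorphic to a convex domain; see also \cite{Ed}. Huckleberry
and Ormsby \cite{HO} excluded proper maps from products onto strongly pseudoconvex
domains.

The known results on (B) point to a positive answer. Proper holomorphic self-maps
are automorphisms for irreducible bounded symmetric domains other than the disk
\cite{Al,TK}, and, when $n\geq 2$, for bounded pseudoconvex domains with
real-analytic boundary \cite{BB} and for smooth balanced pseudoconvex domains of
finite type \cite{Ja}. We refer to \cite{PSS} for a survey.

Our approach to (A) comes from the work of Bharali, Biswas, Divakaran and
Janardhanan \cite{BBDJ} on proper maps from products onto symmetric products of a
Riemann surface, which builds on \cite{RS,EZ}. It has two ingredients:
\begin{itemize}
\item[$(i)$] A symmetrized peak function shows that if one value of a multivalued
holomorphic map reaches a peak point, then that value cannot move.
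\item[$(ii)$] A uniqueness argument carries this information from the boundary
into the interior.
\end{itemize}
In \cite{BBDJ} the peak functions come from the smooth boundary of the surface,
and $(ii)$ is Rad\'o's theorem. We have no boundary to work with. Instead, we build
a peak function out of the very function that is to be shown to vanish, so that
$(i)$ and $(ii)$ become a single step (Proposition~\ref{p:rank}). Convexity enters
through averages of holomorphic maps, as it does in \cite{Su,MT,Co}.

Both directions of (A) can be treated at once. A \emph{finite correspondence}
between connected complex manifolds $X$ and $\OM$ is an irreducible analytic set
$Z\subset X\times\OM$ whose two projections are finite and surjective. A
\emph{branch} of $Z$ is a holomorphic map, defined on an open subset of $X$, whose
graph lies in $Z$.

\begin{theorem}\label{t:main}
Let $\OM\subset\C^n$ be a hyperbolic convex domain. Let $X_1$ and $X_2$ be connected
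complex manifolds of dimensions $n_1,n_2\geq1$, $n_1+n_2=n$, and let $Z$ be a finite
correspondence between $X_1\times X_2$ and $\OM$. Then there are linear coordinates
on $\C^n$ in which
\[
\OM=\OM_1\times\OM_2,\qquad \OM_j\subset\C^{n_j},
\]
and every branch of $Z$ is locally of the form
$(x,y)\mapsto(\varphi_1(x),\varphi_2(y))$.
\end{theorem}

The graph of a finite map between connected equidimensional manifolds is a finite
correspondence. Hence Theorem~\ref{t:main} and the identity theorem give:

\begin{corollary}\label{c:maps}
Let $\OM$, $X_1$ and $X_2$ be as above. Let $F$ be a finite holomorphic map, either
from $X_1\times X_2$ to $\OM$ or from $\OM$ to $X_1\times X_2$. Then, in suitable
linear coordinates, $\OM=\OM_1\times\OM_2$ and $F=F_1\times F_2$, where $F_j$ is a
finite map between $X_j$ and $\OM_j$.
\end{corollary}

\begin{corollary}\label{c:convex}
Let $F:D\to\OM$ be a proper holomorphic map between hyperbolic convex domains in
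$\C^n$, and let $D=D_1\times\dots\times D_k$ with each $D_j$ irreducible. Then, in
suitable linear coordinates, $\OM=\OM_1\times\dots\times\OM_k$ with each $\OM_j$
irreducible, and $F=F_1\times\dots\times F_k$ with $F_j:D_j\to\OM_j$ proper.
\end{corollary}

Indeed, $F$ is finite, and repeated use of the first case of
Corollary~\ref{c:maps} gives the splitting. If some $\OM_j$ were reducible, the
second case would make $D_j$ reducible. The next corollary contains Costara's
theorem.

\begin{corollary}
Let $X$ be any connected Riemann surface and let $n\geq2$. There is no finite
holomorphic map from the symmetric product $\Sym^n(X)$ onto a hyperbolic convex
domain.
\end{corollary}

Such a map would lift to a finite map $(F_1(x_1),\dots,F_n(x_n))$ on $X^n$ that is
invariant under permutations, and this forces $F_1$ to be constant.

Both hypotheses on $\OM$ are needed. Hyperbolicity cannot be dropped, because
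$\Sym^2(\C)=\C^2$. Convexity cannot be weakened to $\C$-convexity, because
$\Sym^2(\D)$ is a bounded $\C$-convex domain \cite{NPZ}.

Corollary~\ref{c:convex} says nothing about the maps between irreducible factors.
Our second theorem shows that these can be branched self-maps even in dimension
two, so that the answer to (B) is negative.

\begin{theorem}\label{t:lattes}
Let $F(z,w)=(4zw^3-z^4,\;w^4+2z^3w)$, and let $B\subset\C^2$ be the set of points
whose orbits under $F$ converge to $0$. Then $B$ is the unit ball of a strictly
convex norm on $\C^2$, and $F:B\to B$ is a proper holomorphic map of multiplicity
$16$.
\end{theorem}

Since $\partial B$ contains no line segment, $B$ is irreducible. The map $F$ is a
lift of a Latt\`es map. Berteloot and Loeb \cite{BL} described the basins of such
lifts and their non-injective proper self-maps. What is new here is that one of
these basins is convex. Its boundary is singular along four circles, and we do not
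know whether an example with $\mathcal{C}^1$-smooth convex boundary exists.

\section{Preliminaries about correspondences}\label{s:prelim}

We write $\langle p_1,\dots,p_m\rangle$ for an unordered $m$-tuple, that is, for a
point of an $m$-fold symmetric product. Let $Z$ be a finite correspondence between
$X$ and $\OM$, whose projections onto $X$ and $\OM$ have $m$ and $l$ sheets
respectively. Listing the fibres with multiplicity gives maps
\[
X\ni x\mapsto Z(x)\in\Sym^m(\OM),\qquad
\OM\ni p\mapsto Z^{-1}(p)\in\Sym^l(X).
\]
We call $(x,p)\in Z$ \emph{regular} if neither $Z(x)$ nor $Z^{-1}(p)$ has a repeated
entry. We use the following standard facts on analytic covers
\cite[Chapter~1]{Ch}.
\begin{itemize}
\item Both maps above are continuous. If $f$ is holomorphic on $\OM$, every symmetric
polynomial in the values of $f$ on $Z(x)$ is holomorphic in $x$. The same holds for
$Z^{-1}$.
\item Over the set where $Z(x)$ has no repeated entry, $Z\to X$ is an unbranched
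holomorphic covering.
\item The non-regular points form a nowhere dense analytic subset of $Z$. The regular
points form a connected manifold, which is locally the graph of a biholomorphic
branch.
\end{itemize}

\section{Convexity and its consequences}

Let $\OM\subset\C^n$ be a hyperbolic convex domain. In suitable affine coordinates,
$\OM\subset\{\re z_1>0,\dots,\re z_n>0\}$; see \cite{BS}. Thus the bounded functions
$1/(1+z_i)$ separate the points of $\OM$. Taking generic affine combinations of them,
we find bounded holomorphic functions that are injective on a given finite set, or
that vanish at one given point of that set and at no other point of it.

\begin{lemma}\label{l:disk}
There exist a zero-free holomorphic function $\omega:\OM\to\D$ and a constant $C$
such that every holomorphic map $\psi:\D\to\OM$ satisfies
\[
|\omega(\psi(0))\,\psi'(0)|\leq C\qquad\text{and}\qquad
\psi(0)+t\psi'(0)\in\OM\quad\text{for }|t|\leq 1/4.
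\]
\end{lemma}

\begin{proof}
In the coordinates above, take $\omega=\prod_i(1+z_i)^{-1}$. The first assertion
follows from the Schwarz lemma, which gives $|\psi_i'(0)|\leq2\re\psi_i(0)$. For the
second, note that
\[
\psi(0)+t\psi'(0)=\frac1{2\pi}\int_0^{2\pi}\psi\big(\tfrac12e^{i\theta}\big)
\big(1+\re(4te^{-i\theta})\big)\,d\theta .
\]
When $|t|\leq1/4$, this is an average of points of a compact subset of $\OM$.
\end{proof}

\begin{definition}
Let $A$ be a complex affine subspace that meets $\OM$, and put $\OM_A:=\OM\cap A$. We
denote by $\M(A)$ the set of bounded holomorphic maps $W:\OM_A\to\C^n$ for which
there is a $c>0$ such that
\[
\eta+tW(\eta)\in\OM\qquad\text{for all }\eta\in\OM_A,\ |t|\leq c .
\]
\end{definition}

Since $\OM$ is convex, $\M(A)$ is a module over $H^\infty(\OM_A)$. The next
proposition says that if a slice of $\OM$ can be moved in every transverse
direction, then it can only be moved parallel to a fixed subspace.

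\begin{proposition}\label{p:parallel}
Let $A$ be a translate of the linear subspace $V_2$, where $0<\dim V_2<n$. Suppose
that, at some point of $\OM_A$, the values of the elements of $\M(A)$ span
$\C^n/V_2$. Then there is a linear complement $V_1$ of $V_2$ such that every
$W\in\M(A)$ takes its values in $V_1$.
\end{proposition}

\begin{proof}
We may assume that $A=V_2$. Put $d=n-\dim V_2$, and let $P:\C^n\to\C^d$ be a linear
map with kernel $V_2$.
\smallskip

\noindent{\bf Claim.} \emph{Let $W\in\M(A)$, and suppose $PW=\beta e$, where
$e\neq0$ is a constant vector and $\beta\not\equiv0$ is a function. Then $W/\beta$ is
constant.}
\smallskip

After multiplying $W$ by a small constant, we may assume that $|\beta|\leq1$ and that
$\eta+tW(\eta)\in\OM$ for $|t|\leq1$. For $\eta,\eta'\in\OM_A$ and $|t|\leq1$, put
\[
M_t(\eta,\eta'):=\tfrac12\big(\eta+t\beta(\eta')W(\eta)\big)
+\tfrac12\big(\eta'-t\beta(\eta)W(\eta')\big).
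\]
This point lies in $\OM$ by convexity, and $PM_t=0$. Hence $M_t$ maps
$\OM_A\times\OM_A$ holomorphically into $\OM_A$. Moreover, $M_t(\eta,\eta)=\eta$.

Fix $\eta$, and let $E$ be the value of $\beta\,dW-W\,d\beta$ at $\eta$. It is an
endomorphism of $V_2$. Let $I$ be the set of vectors $\psi'(0)$, where
$\psi:\D\to\OM_A$ is holomorphic and $\psi(0)=\eta$. The set $I$ is a balanced
neighbourhood of $0$ in $V_2$, and it is bounded by Lemma~\ref{l:disk}. Composing
$M_t$ with two such disks, we get
\[
\tfrac12(1+tE)a+\tfrac12(1-tE)a'\in I\qquad\text{for all }a,a'\in I .
\]
Give $V_2^*$ the norm $\|\ell\|:=\sup_I|\ell|$. Fix $\ell\neq0$ and put
$h(t):=\|\ell\circ(1+tE)\|$. As $I$ is balanced, the last inclusion gives
$h(t)+h(-t)\leq2h(0)$. Since $\log h$ is subharmonic, taking means over $|t|=r\leq1$
gives
\[
\log h(0)\ \leq\ \operatorname{mean}\,\log\sqrt{h(t)h(-t)}\ \leq\
\operatorname{mean}\,\log\frac{h(t)+h(-t)}2\ \leq\ \log h(0).
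\]
Equality holds throughout, so $h(t)=h(0)$ for $|t|\leq1$. Thus $1+tE$ acts
isometrically on $V_2^*$ whenever $|t|\leq1$. The same is then true of
$e^{sE}=\lim_k(1+sE/k)^k$ for every $s\in\C$, and Liouville's theorem gives $E=0$.
As $\eta$ was arbitrary, $d(W/\beta)=0$ on the connected set $\{\beta\neq0\}$. This
proves the claim.
\smallskip

Choose $W_1,\dots,W_d\in\M(A)$ with $\beta:=\det(PW_1,\dots,PW_d)\not\equiv0$. Let
$e_1,\dots,e_d$ be the standard basis of $\C^d$. By Cramer's rule, for each $i$ there
is an element of $\M(A)$ whose image under $P$ is $\beta e_i$. By the claim, this
element is $\beta v_i$ for a constant vector $v_i$. Let $V_1$ be the span of
$v_1,\dots,v_d$, and let $Q$ be the projection onto $V_2$ along $V_1$.

For $W\in\M(A)$ we have
\[
\beta\,(v_1+QW)=\beta v_1+\beta W-\sum\nolimits_i(PW)_i\,\beta v_i\ \in\ \M(A).
\]
The claim shows that $QW$ is constant. For the same reason, $g\,QW=Q(gW)$ is constant
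for every $g\in H^\infty(\OM_A)$. Taking $g$ non-constant, we get $QW=0$.
\end{proof}

\section{Technical propositions}\label{s:tech}

Let $\OM$, $X_1$, $X_2$ and $Z$ be as in Theorem~\ref{t:main}. For $p\in\OM$ we write
\[
Z^{-1}(p)=\big\langle(a_1(p),b_1(p)),\dots,(a_l(p),b_l(p))\big\rangle,
\qquad a_j(p)\in X_1,\ \ b_j(p)\in X_2,
\]
where the order of the entries is immaterial.

Fix a regular point $(x_0,y_0,p_0)\in Z$. Identify a neighbourhood of $x_0$ with the
ball $\{|x|<2\}\subset\C^{n_1}$, so that $x_0=0$, and let $\B$ be the unit ball of
$\C^{n_1}$. Choose $\chi\in H^\infty(\OM)$ that is injective on $Z(x_0,y_0)$. For
$Z(x,y)=\langle p_1,\dots,p_m\rangle$, put
\[
\Delta(x,y):=\prod\nolimits_{i\neq j}\big(\chi(p_i)-\chi(p_j)\big).
\]
This is a bounded holomorphic function on $X_1\times X_2$, and $Z$ is an unbranched
covering of $\{\Delta\neq0\}$. The set $X_2^*:=\{y:\Delta(x_0,y)\neq0\}$ is connected
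and dense in $X_2$. Let $Y$ be the connected component of
\[
\{(y,p)\in X_2^*\times\OM:(x_0,y,p)\in Z\}
\]
that contains $(y_0,p_0)$. Denote its projections by $\py:Y\to X_2^*$ and
$\pp:Y\to\OM$. The map $\py$ is a finite unbranched covering.

We first deform $Y$ in the directions of $X_1$.

\begin{lemma}\label{l:deform}
There exist $c>0$ and a holomorphic map $\Phi:Y\times\B\to\OM$ such that
$\Phi(\cdot,0)=\pp$ and
\[
\big(c\,\Delta(x_0,\py(z))\,t,\ \py(z),\ \Phi(z,t)\big)\in Z
\qquad\text{for all }(z,t)\in Y\times\B .
\]
\end{lemma}

\begin{proof}
By Cauchy's estimates, there is a $C$ such that $|\Delta|\leq C$ and
$|\Delta(x,y)-\Delta(0,y)|\leq C|x|$ for $|x|\leq1$ and all $y\in X_2$. Take $c<1/C$.
Then $(z,t)\mapsto\big(c\Delta(0,\py(z))t,\py(z)\big)$ maps $Y\times\B$ into
$\{\Delta\neq0\}$. On $Y\times\{0\}$ this map has a lift to $Z$, given by $\pp$. Since
$\B$ is contractible, the lift extends to $Y\times\B$.
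\end{proof}

The next proposition says that $Y$ cannot be deformed in any further direction. It
plays the role that \cite[Proposition~5.1]{BBDJ} and Rad\'o's theorem play together
in that paper.

\begin{proposition}\label{p:rank}
Let $T$ be a connected complex manifold and let $t_0\in T$. Let
$\Psi:Y\times T\to\OM$ be a holomorphic map with $\Psi(\cdot,t_0)=\pp$. Then, for
every $z\in Y$, the map $\Psi(z,\cdot)$ has rank at most $n_1$ at every point of $T$.
\end{proposition}

\begin{proof}
For $u\in H^\infty(X_2)$, define a bounded holomorphic function on $Y\times T$ by
\[
N_u(z,t):=\prod_{j=1}^l\Big(u\big(b_j(\Psi(z,t))\big)-u(\py(z))\Big).
\]

\noindent{\bf Claim.} \emph{$N_u\equiv0$ for every $u\in H^\infty(X_2)$.}
\smallskip

Suppose that $N_u(\cdot,t_1)\not\equiv0$ for some $t_1\in T$. For $y\in X_2^*$, let
$g(y)$ be the product of the numbers $N_u(z,t_1)$ over $z\in\py^{-1}\{y\}$. Then $g$
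extends to a bounded holomorphic function on $X_2$. Since $Y$ is connected,
$g\not\equiv0$.

The function $|\alpha|e^{|\beta|^2}$ attains its maximum over the closure of
$(g,u)(X_2)\subset\C^2$ at some point $(\alpha_0,\beta_0)$, and $\alpha_0\neq0$.
Choose $y_k\in X_2^*$ with $(g,u)(y_k)\to(\alpha_0,\beta_0)$, and choose
$z_k\in\py^{-1}\{y_k\}$. Put
\[
f:=\frac g{\alpha_0}\exp\big(2\overline{\beta_0}\,(u-\beta_0)\big).
\]
By the choice of $(\alpha_0,\beta_0)$,
\begin{equation}\label{e:peak}
|f|\leq e^{-|u-\beta_0|^2}\ \text{ on }X_2,\qquad f(y_k)\to1 .
\end{equation}
We now symmetrize this peak function. Put $f_k:=(1-1/k)\overline{f(y_k)}\,f$, so that
$|f_k|<1$, and define
\[
S_k(p):=\sum_{j=1}^l\frac1{1-f_k(b_j(p))},\qquad p\in\OM .
\]
This function is holomorphic, and each term has positive real part. One of the
points $b_j(\pp(z_k))$ is $y_k$, and $f_k(y_k)$ is real and tends to $1$. Therefore
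$\re S_k(\Psi(z_k,t_0))\to\infty$. Harnack's inequality on $T$ gives
$\re S_k(\Psi(z_k,t_1))\to\infty$.

Hence there are indices $j(k)$ such that the points
$b^k:=b_{j(k)}(\Psi(z_k,t_1))$ satisfy $|f(b^k)|\to1$. By \eqref{e:peak},
$u(b^k)\to\beta_0$. Since $u(y_k)\to\beta_0$ as well, $N_u(z_k,t_1)\to0$, and so
$g(y_k)\to0$. This contradicts $\alpha_0\neq0$ and proves the claim.
\smallskip

Fix $z\in Y$, and consider the finite set
$\mathcal{E}:=\{b\in X_2:(x_0,b,\pp(z))\in Z\}$. We assert that, for each $t\in T$,
one of the points $b_j:=b_j(\Psi(z,t))$ lies in $\mathcal{E}$. If not, then $\pp(z)$
occurs in none of the tuples $Z(x_0,b_j)$. Choose $\chi'\in H^\infty(\OM)$ that
vanishes at $\pp(z)$ and at no entry of these tuples. Let $u(y)$ be the product of the
values of $\chi'$ on $Z(x_0,y)$. Then $u(\py(z))=0$, while $u(b_j)\neq0$ for every
$j$. This contradicts the claim.

Thus $\Psi(z,T)$ lies in the projection to $\OM$ of
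$Z\cap(X_1\times\mathcal{E}\times\OM)$. The latter set is finite over $X_1$, so its
projection is an analytic set of dimension at most $n_1$. The proposition follows.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}

Fix a regular point $(x_0,y_0,p_0)\in Z$. Let $\varphi:U_1\times U_2\to\OM$ be the
branch through it, where $U_1$ and $U_2$ are connected and so small that the graph of
$\varphi$ consists of regular points. We keep the notation of Section~\ref{s:tech}.
If $y$ is near $y_0$ and $z=(y,\varphi(x_0,y))$, then
\begin{equation}\label{e:local}
\Phi(z,t)=\varphi\big(c\Delta(x_0,y)\,t,\ y\big)\qquad\text{for small }t .
\end{equation}

\noindent{\bf Step 1.} \emph{The slices are affine.}
\smallskip

Since $\OM$ is convex, Proposition~\ref{p:rank} applies with $T=\B\times\B$ and
\[
\Psi(z,t,t'):=\tfrac12\big(\Phi(z,t)+\Phi(z,t')\big).
\]
Take $z=z_0:=(y_0,p_0)$. The image of the differential of $\Psi(z_0,\cdot)$ at $(t,0)$
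is the sum of the images of $d_t\Phi(z_0,t)$ and $d_t\Phi(z_0,0)$. By
\eqref{e:local}, the second of these already has dimension $n_1$, so it contains the
first. Hence $\Phi(z_0,\B)$ lies in an affine subspace of dimension $n_1$. By
\eqref{e:local} and the identity theorem, so does $\varphi(U_1\times\{y_0\})$.

This argument applies at every regular point, and also with $X_1$ and $X_2$
interchanged. Therefore each set $\varphi(U_1\times\{y\})$ lies in an affine subspace
of dimension $n_1$, and each set $\varphi(\{x\}\times U_2)$ lies in an affine subspace
of dimension $n_2$.
\medskip

\noindent{\bf Step 2.} \emph{The slices are parallel.}
\smallskip

Let $A$ be the affine subspace of dimension $n_2$ that contains
$\varphi(\{x_0\}\times U_2)$, and let $V_2$ be its direction. As $Y$ is connected,
$\pp(Y)\subset\OM_A$. The closure $\overline Y$ of $Y$ in $X_2\times\OM$ is an
irreducible component of $\{(y,p):(x_0,y,p)\in Z\}$. It has dimension $n_2$, it is
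finite over $\OM_A$, and $\overline Y\setminus Y$ is an analytic set of lower
dimension. So there is a proper analytic subset $\Sigma\subset\OM_A$ such that $\pp$
is an unbranched covering, with $r$ sheets say, over $\OM_A\setminus\Sigma$.

Fix $v\in\B$ and put
\[
W_v(z):=\omega(\pp(z))\,d_t\Phi(z,0)v,\qquad z\in Y .
\]
By Lemma~\ref{l:disk}, $W_v$ is bounded and $\pp(z)+tW_v(z)\in\OM$ for $|t|\leq1/4$.
For $g\in H^\infty(Y)$ with $|g|\leq1$, consider the average
\[
W_{v,g}(\eta):=\frac1r\sum_{z\in\pp^{-1}\{\eta\}}g(z)W_v(z),
\qquad\eta\in\OM_A\setminus\Sigma .
\]
It is bounded, so it extends holomorphically to $\OM_A$. By convexity and continuity,
$\eta+tW_{v,g}(\eta)\in\overline\OM$ for all $\eta\in\OM_A$ and $|t|\leq1/4$. These
points lie in $\OM$ when $|t|\leq1/8$. Thus $W_{v,g}\in\M(A)$.

Let $z\in Y$ be such that $\eta:=\pp(z)\notin\Sigma$. Choose a polynomial on $\C^n$
that equals $1$ at $W_v(z)$ and vanishes at the other values of $W_v$ on
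$\pp^{-1}\{\eta\}$. Let $g$ be a small positive multiple of its composition with
$W_v$. Then $W_{v,g}(\eta)$ is a positive multiple of $W_v(z)$. Hence \emph{$W_v(z)$
is the value at $\eta$ of an element of $\M(A)$.}

For $z$ near $z_0$, \eqref{e:local} shows that $W_v(z)$ is a non-zero multiple of
$d_x\varphi(x_0,\py(z))v$. As $v$ varies, these vectors span a complement of $V_2$.
So Proposition~\ref{p:parallel} applies, and gives a complement $V_1$ of $V_2$ with
$W_v(z)\in V_1$ for all $v$ and all $z\notin\pp^{-1}(\Sigma)$. By continuity and the
identity theorem, the image of $d_x\varphi(x_0,y)$ is $V_1$ for every $y\in U_2$. By
Step~1, each set $\varphi(U_1\times\{y\})$ lies in a translate of $V_1$.

By symmetry, the sets $\varphi(\{x\}\times U_2)$ lie in translates of a single
subspace of dimension $n_2$, which must be $V_2$. In linear coordinates adapted to
$\C^n=V_1\oplus V_2$, we have shown that
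\begin{equation}\label{e:split}
\varphi(x,y)=(\varphi_1(x),\varphi_2(y)).
\end{equation}

\noindent{\bf Step 3.} \emph{The domain $\OM$ is a product.}
\smallskip

The regular points form a connected manifold and are dense in the graph of any
branch. By the identity theorem, every branch of $Z$ is locally of the form
\eqref{e:split}, in the same linear coordinates.

Write $p=(p',p'')$, and let $\OM_1$ and $\OM_2$ be the two projections of $\OM$.
Consider the continuous maps
\[
\mathsf{a}(p):=\langle a_1(p),\dots,a_l(p)\rangle,\qquad
\mathsf{b}(p):=\langle b_1(p),\dots,b_l(p)\rangle .
\]
Outside a proper analytic subset of $\OM$, the $(a_j,b_j)$ are local inverses of
branches. There, $\mathsf{a}$ is locally independent of $p''$. The slices
$\OM\cap\{p'=\text{const}\}$ are convex, so they remain connected when a proper
analytic subset is removed. Thus $\mathsf{a}$ is constant on a generic such slice,
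and by continuity on every one. It follows that $\mathsf{a}$ is a continuous function
of $p'\in\OM_1$. Similarly, $\mathsf{b}$ is a continuous function of $p''\in\OM_2$.

Let a sequence $(p^k)$ in $\OM$ converge to a point of $\OM_1\times\OM_2$. Then
$\mathsf{a}(p^k)$ and $\mathsf{b}(p^k)$ converge, so the points
$(a_j(p^k),b_j(p^k))$ stay in a compact subset of $X_1\times X_2$. As
$Z\to X_1\times X_2$ is proper, $(p^k)$ stays in a compact subset of $\OM$. Hence
$\OM$ is both open and closed in the connected set $\OM_1\times\OM_2$, and the two
are equal. \qed

\section{The proof of Theorem~\ref{t:lattes}}

Let $\Lambda:=\Z+\Z e^{i\pi/3}$ and $\kappa:=2\pi/\sqrt3$. Let $\sigma$, $\zeta$ and
$\wp$ be the Weierstrass functions of $\Lambda$; the identities that we use can be
found in \cite[Chapter~XX]{WW}. Here $\wp'^2=4\wp^3-g_3$ with $g_3\neq0$. The
rotational symmetry of $\Lambda$ and Legendre's relation show that the quasi-period
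of $\zeta$ at $\lambda\in\Lambda$ is $\kappa\overline\lambda$. Hence
\[
H(t):=\zeta(t)-\kappa\overline t\qquad\text{and}\qquad|\sigma(t)|\,e^{-\kappa|t|^2/2}
\]
are $\Lambda$-periodic. With $q:=\wp''/(2\wp')$, the duplication formulas read
\begin{equation}\label{e:dup}
\sigma(2t)=-\wp'\sigma^4,\qquad H(2t)=2H+q,\qquad
\wp(2t)=q^2-2\wp=\frac{\wp^4+2g_3\wp}{4\wp^3-g_3},
\end{equation}
where the right-hand sides are evaluated at $t$.

\begin{lemma}\label{l:ineq}
We have $|H(t)^2-\wp(t)|<2\kappa$ for all $t\notin\Lambda$.
\end{lemma}

\begin{proof}
By periodicity, we may assume that $0<r:=|t|\leq1/\sqrt3$. Put
$G_{6j}:=\sum_{\lambda\neq0}\lambda^{-6j}$. The Laurent expansions at $0$ give
$t\zeta=1-a$ and $t^2\wp=1+b$, where
\[
a=\sum_{j\geq1}G_{6j}t^{6j},\qquad b=\sum_{j\geq1}(6j-1)G_{6j}t^{6j}.
\]

The non-zero lattice points lie on concentric hexagons. The $k$-th hexagon carries
$6k$ points, each of modulus at least $k\sqrt3/2$. On the first hexagon,
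$\lambda^6=1$. On the second, $\lambda^6=-27$ at six points and $\lambda^6=64$ at the
other six. The sum of $|\lambda|^{-6}$ over the remaining hexagons is at most
$6(4/3)^3\sum_{k\geq3}k^{-5}<0.11$. Therefore
\[
|G_6|\leq6-\tfrac6{27}+\tfrac6{64}+0.11,\qquad
|G_{6j}|\leq6+\tfrac{12}{27^2}+\tfrac{0.11}{27}\quad(j\geq2),
\]
and so $|G_{6j}|\leq6.1$ for every $j$. With $y:=r^6\leq1/27$, we get
\[
|a|\leq\frac{6.1\,y}{1-y},\qquad|b|\leq\frac{6.1\,y\,(5+y)}{(1-y)^2}.
\]
Put $s:=\kapp a r^2$. Then $0<s<1.21$, so $s|1-s|<0.26$. Using $r^2\leq1/3$ and
$\kappa>3.6$, we obtain
\[
2|a||1-s|\leq0.92\,r^4,\qquad|a|^2\leq0.5\,r^4,\qquad|b|\leq11.1\,r^4 .
\]
The sum of these three terms is less than $13r^4$, and $13r^4<\kappa^2r^4=s^2$. Since
\[
t^2(H^2-\wp)=(1-s-a)^2-(1+b)=-s(2-s)-2a(1-s)+a^2-b,
\]
it follows that $r^2|H^2-\wp|<s(2-s)+s^2=2\kappa r^2$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{t:lattes}]
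\noindent{\bf Step 1.} \emph{A formula for the basin.}
\smallskip

This step is the description of Latt\`es basins given in \cite{BL}, specialized to
our map. The entire map $\Theta:=(\sigma^2,\sigma^2\wp)$ is even and nowhere zero.
Every non-zero vector in $\C^2$ has the form $c\,\Theta(t)$, with $t$ unique up to
sign and modulo $\Lambda$. By the periodicity noted above, the formula
\[
N(c\,\Theta(t)):=|c|\,e^{\kappa|t|^2}
\]
defines a continuous function on $\C^2$. It is positive away from $0$, and
$N(cv)=|c|N(v)$. By \eqref{e:dup}, $\Theta(2t)=\widetilde F(\Theta(t))$, where
\[
\widetilde F(z_1,z_2):=\big(4z_1z_2^3-g_3z_1^4,\ z_2^4+2g_3z_1^3z_2\big).
\]
Therefore $N\circ\widetilde F=N^4$. Hence the basin of $0$ under $\widetilde F$ is
$\{N<1\}$, and $\widetilde F$ maps it properly onto itself. The multiplicity is $16$,
by B\'ezout's theorem. The substitution $(z_1,z_2)=(g_3^{-1/3}z,\,w)$ conjugates
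$\widetilde F$ to $F$. It remains to prove that $N$ is a strictly convex norm.
\medskip

\noindent{\bf Step 2.} \emph{Convexity.}
\smallskip

Let $L$ be the union of the four complex lines spanned by the vectors $\Theta(t)$
with $2t\in\Lambda$. Outside $L$, the function $N$ is smooth. Put
$u(x):=\log N(1,x)$. If $x=\wp(t)$ and $2t\notin\Lambda$, then
$u=\kappa|t|^2-2\log|\sigma(t)|$. Differentiating, we get
\[
u_x=-\frac H{\wp'},\qquad u_{xx}=\frac{\wp+2qH}{\wp'^2},\qquad
u_{x\overline x}=\frac\kappa{|\wp'|^2}.
\]
By \eqref{e:dup},
\[
Q:=u_{xx}+2u_x^2=\frac{\wp+2qH+2H^2}{\wp'^2}
=\frac{H(2t)^2-\wp(2t)}{2\,\wp'(t)^2}.
\]
Lemma~\ref{l:ineq} now gives $|Q|<u_{x\overline x}$.

Let $(\alpha,\beta)\in\C^2$. Put $\xi:=\beta-\alpha x$ and $\mu:=\alpha+2u_x\xi$. For
small real $s$, consider
\[
\gamma(s):=\log N(1+s\alpha,\,x+s\beta)
=\log|1+s\alpha|+u\Big(x+\frac{s\xi}{1+s\alpha}\Big).
\]
We have $\gamma'(0)=\re\mu$ and
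$\gamma''(0)=-\re(\mu^2)+2\re(Q\xi^2)+2u_{x\overline x}|\xi|^2$. Therefore
\begin{equation}\label{e:hess}
e^{-\gamma(0)}(e^\gamma)''(0)
=(\im\mu)^2+2\big(u_{x\overline x}|\xi|^2+\re(Q\xi^2)\big)\ \geq\ 0,
\end{equation}
and the inequality is strict when $\xi\neq0$.

By homogeneity, $N$ is convex on every real segment that avoids $L$. Since $L$ has
real codimension two, every segment is a limit of such segments. So $N$ is convex,
and is a norm.

Finally, suppose that $N\equiv1$ on a non-degenerate segment. The segment cannot lie
in a complex line through $0$, because such a line meets $\{N=1\}$ in a circle. It
therefore meets $L$ in at most four points, and $\xi\neq0$ at all its other points.
This contradicts the strict inequality in \eqref{e:hess}.
\end{proof}

\begin{remark}
The choice of lattice matters. For $\Z+\Z i$, the same computation, with
$\kappa=\pi$, shows that convexity requires $|H^2-\wp|\leq2\pi$. But there
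$H(1/2)=0$ and $\wp(1/2)=6.875\ldots>2\pi$, so the corresponding basin is not convex.
\end{remark}

\end{document}
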